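\documentclass[12pt,a4paper,reqno]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=3cm]{geometry}
\usepackage[colorlinks,linkcolor=blue]{hyperref}
\numberwithin{equation}{section}
\allowdisplaybreaks

\theoremstyle{plain}
\newtheorem{Thm}{Theorem}[section]
\newtheorem{Lem}[Thm]{Lemma}
\newtheorem{Prop}[Thm]{Proposition}
\theoremstyle{definition}
\newtheorem{Rem}[Thm]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\eps}{\varepsilon}
\newcommand{\jet}[1]{\langle #1\rangle}
\newcommand{\uloc}{\mathrm{ul}}

\begin{document}

\title{A short proof of the stability of a viscous contact wave with two rarefaction waves for 1-D Navier-Stokes equations under periodic perturbations}
\author{Claude}
\date{Autonomous unpublished manuscript}
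\maketitle

\begin{abstract}
Liu, Wang and Xu showed that a weak composite wave of the 1-D full compressible Navier-Stokes equations, made of a viscous contact wave and two rarefaction waves, is asymptotically stable under small space-periodic perturbations. We give a short, self-contained proof, which rests on one differential inequality for one explicit functional. On the torus this inequality gives the decay of the oscillations at the far field, and on the line it gives the stability of the wave. An identity for the weight $(1+t+x^2)^{-1}$ takes the place of the heat kernel inequality, and the interaction errors of the ansatz are never expanded. The perturbation only needs to be small in $H^1$, instead of $H^3$.
\end{abstract}

\section{Introduction}

In Lagrangian coordinates, a viscous and heat-conducting ideal gas on the line is governed by
\begin{equation}\label{NS}
\begin{cases}
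v_t-u_x=0,\\
u_t+p_x=\mu\big(\frac{u_x}{v}\big)_x,\qquad\qquad\qquad\qquad x\in\R,\ t>0,\\
E_t+(pu)_x=\kappa\big(\frac{\theta_x}{v}\big)_x+\mu\big(\frac{uu_x}{v}\big)_x .
\end{cases}
\end{equation}
The unknown $Z=(v,u,\theta)$ consists of the specific volume $v>0$, the velocity $u$ and the temperature $\theta>0$. The pressure, internal energy, total energy and entropy are
\[
p=\frac{R\theta}{v},\qquad e=c_v\theta,\qquad E=e+\frac{u^2}{2},\qquad s=c_v\ln\theta+R\ln v,
\]
where $\mu,\kappa,R>0$ and $\gamma>1$ are constants and $c_v=R/(\gamma-1)$.

Setting $\mu=\kappa=0$ gives the Euler system, with characteristic speeds $\lambda_3=-\lambda_1=\sqrt{\gamma p/v}$ and $\lambda_2=0$. Its Riemann solutions are built from shocks, rarefaction waves and contact discontinuities, and their viscous counterparts describe the solutions of \eqref{NS} for large time.

Stability was proved for rarefaction waves in \cite{MN,KMN} and for viscous contact waves in \cite{HMX,HXYang}. The obstacle to combining the two is that the contact wave produces, in the basic energy estimate, a quadratic term whose coefficient decays only like $(1+t)^{-1}$. Huang-Li-Matsumura \cite{HLM} controlled this term by a weighted space-time estimate, based on an inequality for the heat kernel. Later work on large perturbations, such as Huang-Wang \cite{HW} and, recently, Wang-Zhang \cite{WZ}, uses the same inequality. For patterns that also contain a shock, see Kang-Vasseur-Wang \cite{KVW}.

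A periodic perturbation has infinite energy, so the wave must first be corrected by the periodic solutions seen at $x=\pm\infty$. This approach was developed by Xin-Yuan-Yuan \cite{XYY} for scalar laws, and by Huang-Xu-Yuan \cite{HXY}, Huang-Yuan \cite{HY} and Yuan-Yuan \cite{YY} for the Navier-Stokes equations. Liu-Wang-Xu \cite{LWX} carried it over to the composite wave of \cite{HLM}, and theirs is the only proof of this result that we know. They build an ansatz from four periodic solutions, expand its errors and their derivatives, and perform three nonlinear energy estimates. For the weighted estimate, the $H^3$ theory of periodic solutions and local existence, they refer to other papers.

In this paper we prove the theorem of \cite{LWX} together with everything it needs from those three sources. (The limit in its printed statement requires a correction; see Remark \ref{rem:compare}.) The only result we quote is the existence of the self-similar profile that defines the contact wave. The savings are the following.
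\begin{enumerate}
\item The weighted estimate is a single computation. With $W=(1+t+x^2)^{-1}$, the identity $2\partial_t\big((1+t)W\big)=W-\partial_x(xW)$ replaces the heat kernel inequality. The damping term due to the rarefaction waves, which enters the weighted estimate of \cite{LWX}, is discarded by convexity.
\item The ansatz contains two periodic solutions, and its interaction errors are not computed. In each of five sectors it is exponentially close to a single wave or to an exact solution, and this is enough.
\item Derivatives are estimated on a linear system with constant coefficients. One bound for the remainder serves for these estimates and for local existence.
\item No separate theory of periodic solutions is needed. Their decay is the special case of the main inequality in which the ansatz is constant.
\end{enumerate}

Several ideas are borrowed. The relative entropy goes back to Dafermos \cite{Da} and DiPerna \cite{Di}, and the multiplier for $v_x$ to Kanel' \cite{Ka}. The treatment of the rarefaction errors in $L^1$ follows \cite{MN}, and the ansatz is that of \cite{LWX} after cancellations. From \cite{HLM} we take the separation of the waves by sectors and, above all, the use of one weight for pressure and velocity and another for the remaining mode. A nonlinear entropy variable has been used for that mode, with Gaussian weights and in other problems, in the preprints \cite{HLWX,Hyp}.

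Section 2 describes the waves and states Theorem \ref{thm}. Section 3 collects the properties of the ansatz, and Section 4 contains the proof of the theorem.

\section{Wave profiles and main result}

\subsection{Wave profiles}

Fix a state $Z_+$ with $v_+,\theta_+>0$. We consider a Riemann solution $Z^R$ of the Euler system in which $Z_-$ is joined to $Z_-^o$ by a 1-rarefaction wave, $Z_-^o$ to $Z_+^o\ne Z_-^o$ by a contact discontinuity, and $Z_+^o$ to $Z_+$ by a 3-rarefaction wave. The states $Z^o_\pm=(v^o_\pm,u^o,\theta^o_\pm)$ have the same velocity $u^o$ and the same pressure $p^o$. The strength of the pattern is
\[
\delta=|Z_--Z_-^o|+|Z_-^o-Z_+^o|+|Z_+^o-Z_+|.
\]
We write $\tau=1+t$ throughout.

\medskip
{\bf Contact discontinuity.}
For $a=\kappa p^o(\gamma-1)/(\gamma R^2)$, the problem
\begin{equation}\label{Theta}
\Theta_t=a\Big(\frac{\Theta_x}{\Theta}\Big)_x,\qquad \Theta(\pm\infty,t)=\theta^o_\pm,
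\end{equation}
has a unique self-similar solution $\Theta=\Theta(\xi)$, $\xi=x/\sqrt\tau$, which is smooth and monotone \cite{DP,HL}. The viscous contact wave and its normalized profile are
\begin{equation}\label{cd}
Z^{cd}=\Big(\frac{R\Theta}{p^o},\ u^o+\frac{\kappa(\gamma-1)}{\gamma R}\frac{\Theta_x}{\Theta},\ \Theta\Big),
\qquad
\eta=\frac{\Theta-\theta^o_-}{\theta^o_+-\theta^o_-}.
\end{equation}

{\bf Rarefaction waves.}
Let $i=1$ or $3$. Along the $i$-rarefaction curve, $s$ is constant and $du=-\lambda_i\,dv$. We parametrize the arc between the left and right states of the wave by the value $w\in[w_l,w_r]$ of $\lambda_i$. The centered wave $Z^{R_i}$ is obtained by taking for $w$ the point of $[w_l,w_r]$ nearest to $x/t$. The smooth wave $Z^{r_i}$ of \cite{MN} is obtained by taking the solution of
\begin{equation}\label{burgers}
w_t+ww_x=0,\qquad w(x,0)=w_0(x)=\frac{w_r+w_l}{2}+\frac{w_r-w_l}{2}\tanh x .
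\end{equation}
Both solve the Euler system.

\medskip
{\bf Superposition.} The composite wave is
\begin{equation}\label{composite}
\widetilde Z=(\widetilde v,\widetilde u,\widetilde\theta)=Z^{r_1}+Z^{cd}+Z^{r_3}-Z^o_--Z^o_+ .
\end{equation}

\subsection{Main result}

Let $\T=\R/\mathbb Z$, and let $\varphi=(\varphi_1,\varphi_2,\varphi_3)\in H^1(\T)$ have mean zero. We perturb the conserved quantities:
\begin{equation}\label{data}
(v,u,E)(x,0)=\big(\widetilde v,\ \widetilde u,\ c_v\widetilde\theta+\tfrac12\widetilde u^2\big)(x,0)+\varphi(x).
\end{equation}
Let $Z_\pm+\Pi_\pm$ be the periodic solutions of \eqref{NS} with $(v,u,E)(x,0)=(v_\pm,u_\pm,E_\pm)+\varphi(x)$; they exist by Lemma \ref{lem:per}. The ansatz is
\begin{equation}\label{ansatz}
\bar Z=(\bar v,\bar u,\bar\theta)=\widetilde Z+\pi,\qquad \pi=(1-\eta)\Pi_-+\eta\Pi_+ .
\end{equation}
This is exactly the ansatz of \cite{LWX}: the periodic solutions around $Z^o_\pm$ that appear there cancel in the sum.

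We denote the norms of $L^2$, $H^1$ and $L^\infty$ by $\|\cdot\|$, $\|\cdot\|_1$ and $\|\cdot\|_\infty$. The constants $c,C>0$ depend only on $Z_+,\mu,\kappa,R,\gamma$, and $A\simeq B$ means $cB\le A\le CB$. For $y=(y_1,y_2,y_3)$ we write $y^\flat=(y_2,y_3)$; these are the components that diffuse. For a compact time interval $I$, let $X(I)$ be the space of $y\in C(I;H^1)$ with
\[
\|y\|_{X(I)}^2=\sup_{I}\|y\|_1^2+\int_I\|y^\flat_{xx}\|^2dt<\infty .
\]

\begin{Thm}\label{thm}
There is $\eps_0>0$ such that, if $\eps:=\delta+\|\varphi\|_{H^1(\T)}\le\eps_0$, then \eqref{NS}, \eqref{data} has a unique global solution $Z$ with $z:=Z-\bar Z\in X([0,T])$ for every $T>0$. It satisfies
\begin{equation}\label{bound}
\sup_{t\ge0}\|z\|_1^2+\int_0^\infty\big(\|z_x\|^2+\|z^\flat_{xx}\|^2\big)dt\le C\eps^{1/3}
\end{equation}
and
\begin{equation}\label{limit}
\lim_{t\to\infty}\ \sup_{x\in\R}|Z-\widetilde Z|(x,t)=0 .
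\end{equation}
In \eqref{limit}, the smooth waves $Z^{r_i}$ may be replaced by the centered waves $Z^{R_i}$. Moreover, $Z-Z^R\to0$ uniformly on $|x|\ge\ell(t)$ whenever $\ell(t)/\sqrt t\to\infty$.
\end{Thm}

\begin{Rem}\label{rem:compare}
Apart from the weaker norm on $\varphi$, this differs from the main theorem in the arXiv version of \cite{LWX} in two points of formulation.

(a) The small parameter there is $|\theta_+-\theta_-|$, and it comes with the standing inequality $|Z^o_\pm-Z_\pm|\le C|\theta_+-\theta_-|$. This inequality is part of the hypotheses, since two symmetric rarefaction waves have $\theta_-=\theta_+$. It implies $\delta\le C|\theta_+-\theta_-|$, so Theorem \ref{thm} applies.

(b) The limit \eqref{limit} is printed there with $Z^R$ in place of $\widetilde Z$. In that form it is false: $Z(\cdot,t)$ is continuous and $Z^R$ jumps at $x=0$, so $\sup_x|Z-Z^R|\ge\frac12|Z^o_+-Z^o_-|$ for all $t>0$. The contact wave in the limit has to be the viscous one. This is what the title and abstract of \cite{LWX} announce, and what its energy estimates address.
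\end{Rem}

\section{Preliminaries}

From now on $\eps$ is small, and all states lie in a fixed closed ball around $Z_+$ on which $v,\theta>0$. The energy equation is equivalent to
\begin{equation}\label{heat}
c_v\theta_t+pu_x=H,\qquad H=\kappa\Big(\frac{\theta_x}{v}\Big)_x+\mu\frac{u_x^2}{v}.
\end{equation}
Thus \eqref{NS} takes the form
\[
Z_t+\cL(Z)=0,\qquad \cL(Z)=A(Z)Z_x-B(Z)Z^\flat_{xx}+Q(Z)(Z_x,Z^\flat_x),
\]
where $A,B,Q$ are smooth and $Q(Z)$ is bilinear. In particular $|\cL(Y)|\le C\jet{Y}$, where
\[
\jet{Y}:=|Y_x|+|Y^\flat_{xx}|+|Y_x||Y^\flat_x| .
\]
Let $\cL_+y=A(Z_+)y_x-B(Z_+)y^\flat_{xx}$ be the linearization at $Z_+$, and put
\[
N(Y,y)=\cL(Y+y)-\cL(Y)-\cL_+y .
\]
The first component of $N$ vanishes, and the mean value theorem gives
\begin{equation}\label{Npoint}
\begin{aligned}
|N(Y,y)|\le{}& C\big(|Y-Z_+|+|y|\big)\big(|y_x|+|y^\flat_{xx}|\big)\\
&+C\big(|Y_x|+|y_x|\big)|y^\flat_x|+C|Y^\flat_x||y_x|+C\jet{Y}|y| .
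\end{aligned}
\end{equation}
Let $\|F\|_{\uloc}=\sup_{n\in\mathbb Z}\|F\|_{L^2(n,n+1)}$. Sobolev's inequality on unit intervals yields
\begin{equation}\label{product}
\|Fy\|\le C\|F\|_{\uloc}\|y\|_1,
\end{equation}
and hence, on $\R$ as well as on $\T$,
\begin{equation}\label{Nnorm}
\begin{aligned}
\|N(Y,y)\|\le{}& C\big(\|Y-Z_+\|_\infty+\|Y_x\|_{\uloc}+\|y\|_1\big)\big(\|y_x\|+\|y^\flat_{xx}\|\big)\\
&+C\|Y^\flat_x\|_\infty\|y_x\|+C\|\jet{Y}y\| .
\end{aligned}
\end{equation}

The next lemma is classical \cite{MN,HLM}. We include the short proof. Put $b(t)=\min\{\delta,\tau^{-1}\}$.

\begin{Lem}\label{lem:waves}
(i) For $x\neq0$ and $0\le j,l\le3$,
\[
|\partial_t^j\partial_x^l(\eta-\mathbf 1_{x>0})|\le C\tau^{-j-l/2}e^{-cx^2/\tau}.
\]

(ii) We have $u^{r_i}_x\ge0$, $|Z^{r_i}_x|+|Z^{r_i}_{xx}|\le Cb$, and $\|Z^{r_i}-Z^{R_i}\|_\infty\to0$ as $t\to\infty$. At distance $d>0$ from the fan $[w_lt,w_rt]$, the difference between $Z^{r_i}$ and its end state on that side is $O(\delta e^{-2d})$, and so are $Z^{r_i}_t$, $Z^{r_i}_x$ and $Z^{r_i}_{xx}$.

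(iii) Each $Y\in\{Z^{r_1},Z^{cd},Z^{r_3}\}$ satisfies $v_t=u_x$ and $\|Y_t+\cL(Y)\|_{L^1\cap L^\infty}\le Cb$.
\end{Lem}

\begin{proof}
(i) By \eqref{Theta}, $F=\Theta'/\Theta$ solves $2aF'=-\xi\Theta F$. Hence $F(\xi)/F(0)$ lies between two fixed Gaussians, and $\int F\,d\xi=\ln(\theta^o_+/\theta^o_-)$ gives $|F(0)|\le C|\theta^o_+-\theta^o_-|$. Higher derivatives are bounded by differentiating the equation for $F$.

(ii) On the characteristic $x=x_0+tw_0(x_0)$ we have
\[
w=w_0(x_0),\qquad 0\le w_x=\frac{w_0'}{1+tw_0'}\le Cb,\qquad |w_{xx}|=\frac{|w_0''|}{(1+tw_0')^3}\le2w_x .
\]
The wave $Z^{r_i}$ is a smooth function of $w$, with $du/dw=2v/(\gamma+1)>0$. Outside the fan $|x_0|\ge d$, which gives the exponential bounds. Since $x/t=w+x_0/t$, we also have $|Z^{r_i}-Z^{R_i}|\le C\min\{|x_0|/t,e^{-2|x_0|}\}$, and this tends to zero uniformly.

(iii) For $Z^{r_i}$ only the viscous terms remain, and they are $O(|w_{xx}|+w_x^2)$. Here $\|w_x\|_{L^1}\le C$, and $\|w_{xx}\|_{L^1}=2\|w_x\|_\infty$ because $w_{xx}$ changes sign once. For $Z^{cd}$, substitution of \eqref{Theta} and \eqref{cd} leaves
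\[
\Big(0,\ u^{cd}_t-\mu\big(u^{cd}_x/v^{cd}\big)_x,\ -\mu(u^{cd}_x)^2/(c_vv^{cd})\Big)=O\big(\delta\tau^{-3/2}e^{-cx^2/\tau}\big).\qedhere
\]
\end{proof}

We write $\Pi=(\Pi_-,\Pi_+)$ and $\Pi^\flat=(\Pi^\flat_-,\Pi^\flat_+)$. The following lemma is proved in Section 4; compare \cite{YY} for smoother data.

\begin{Lem}\label{lem:per}
The periodic solutions exist for all time, and for some $\alpha>0$,
\[
\sup_{t\ge0}e^{2\alpha t}\|\Pi\|_{H^1(\T)}^2+\int_0^\infty e^{2\alpha t}\|\Pi^\flat_{xx}\|_{L^2(\T)}^2dt\le C\eps^2 .
\]
\end{Lem}

We measure the oscillations by $\omega=|\Pi|+\jet{\Pi}$, and set
\[
\sigma(t)=\|\omega\|_{L^2(\T)},\qquad \beta=b+\tau\sigma,\qquad g=\sigma+\beta^{4/3}+\beta^2 .
\]
Lemma \ref{lem:per} and Sobolev's inequality give $\int_0^\infty e^{\alpha t}\sigma^2dt\le C\eps^2$. Since $\int_0^\infty b^{4/3}dt\le4\delta^{1/3}$, H\"older's inequality shows that
\begin{equation}\label{gint}
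\int_0^\infty g\,dt\le C\eps^{1/3}.
\end{equation}

\begin{Lem}\label{lem:ansatz}
Let $W=(\tau+x^2)^{-1}$ and $r=(r_1,r_2,r_3)=\bar Z_t+\cL(\bar Z)$. Then
\begin{gather}
\|\bar Z-Z_+\|_\infty+\|\bar Z_x\|_{\uloc}\le C\eps,\qquad \|\bar Z^\flat_x\|_\infty\le C(\delta+\sigma),\label{A1}\\
\jet{\bar Z}\le C(\delta\sqrt\tau\,W+b+\omega),\qquad \bar v_t\ge-C(\delta W+\omega),\label{A2}\\
\|r\|_{L^1}+\|r\|+\|r_{1x}\|\le C\beta .\label{A3}
\end{gather}
\end{Lem}

\begin{proof}
The equations give $|\Pi_t|\le C\omega$, so $|\pi|+|\pi_t|+\jet{\pi}\le C\omega$. Also $\|\pi^\flat_x\|_\infty\le C\sigma$. Now \eqref{A1} and \eqref{A2} follow from the two lemmas above, since $e^{-cx^2/\tau}\le C\tau W$ and $v^{r_i}_t=u^{r_i}_x\ge0$.

Let $\lambda=\lambda_3(Z_+)$ and $\rho=e^{-c(t+|x|)}$. For small $\delta$ the two fans lie in $\frac34\lambda t\le|x|\le\frac32\lambda t$. The rays $x=\pm\frac12\lambda t$ and $x=\pm2\lambda t$ cut the half-plane $t>0$ into five sectors, and each of the three inner sectors carries one wave. By Lemma \ref{lem:waves}, outside its own sector a wave differs from the adjacent end state by a tail which is $O(\delta\rho)$, together with its derivatives $\partial_t,\partial_x,\partial_x^2$. In the same sense $\eta-\mathbf 1_{x>0}=O(\rho)$ outside the central sector. In each sector we write $\bar Z=Y+y$, so that
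\[
r=\big(Y_t+\cL(Y)\big)+\big(y_t+\cL_+y+N(Y,y)\big).
\]
In an inner sector, let $Y$ be its wave. Then $y$ is $\pi$ plus two tails. The first bracket is covered by Lemma \ref{lem:waves}(iii), and the second is $O(\omega+\delta\rho)$ by \eqref{Npoint}. In an outer sector, let $Y=Z_\pm+\Pi_\pm$. Then $y$ is $(\eta-\mathbf 1_{x>0})(\Pi_+-\Pi_-)$ plus three tails. The first bracket vanishes, and the second is $O((\omega+\delta)\rho)$ by \eqref{Npoint}. As $\omega$ is periodic and the inner sectors have total width $4\lambda t$, we obtain $\|r\|_{L^1}+\|r\|\le C(b+\tau\sigma)$.

Finally, the first equation is linear, so $r_1=\eta_t(\Pi_+-\Pi_-)_1-\eta_x(\Pi_+-\Pi_-)_2$. Hence $|r_{1x}|\le C\omega e^{-cx^2/\tau}$ and $\|r_{1x}\|\le C\tau\sigma$.
\end{proof}

\section{Proof of Theorem \ref{thm}}

The perturbation $z=(\phi,\psi,\zeta)=Z-\bar Z$ satisfies
\begin{equation}\label{pert}
z_t+\cL_+z=n,\qquad n=-N(\bar Z,z)-r .
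\end{equation}
With $\nu=\mu/v_+$, this reads
\begin{equation}\label{lin}
\begin{cases}
\phi_t-\psi_x=n_1=-r_1,\\
\psi_t-\frac{p_+}{v_+}\phi_x+\frac{R}{v_+}\zeta_x-\nu\psi_{xx}=n_2,\\
\zeta_t+\frac{p_+}{c_v}\psi_x-\frac{\kappa}{c_vv_+}\zeta_{xx}=n_3 .
\end{cases}
\end{equation}
We treat two cases at once.
\begin{itemize}
\item[($\T$)] The domain is $\T$, and $\bar Z$ is one of the constants $Z_\pm$. Then $r=0$, and we set $W,\omega,b,\sigma,\beta,g$ equal to zero.
\item[($\R$)] The domain is $\R$, and $\bar Z$ is the ansatz \eqref{ansatz}.
\end{itemize}
The two propositions below use only the properties \eqref{A1}--\eqref{A3} of $\bar Z$, which are trivial in case ($\T$). That case is therefore independent of Lemma \ref{lem:per}, and will be used to prove it.

\begin{Prop}[Local existence]\label{prop:local}
Let $t_0\ge0$ and $I=[t_0,t_0+1]$. If $\|z(t_0)\|_1+\eps$ is small enough, independently of $t_0$, then \eqref{pert} has a unique solution in $X(I)$, and $\|z\|_{X(I)}\le C(\|z(t_0)\|_1+\eps)$.
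\end{Prop}

\begin{proof}
The matrix $S=\operatorname{diag}(p_+/v_+,1,c_v/\theta_+)$ symmetrizes the first-order part of \eqref{lin}. For a given $n$, testing \eqref{lin} with $S(z-z_{xx})$ gives, on any interval $I$ of length at most one starting at $t_0$,
\[
\|z\|_{X(I)}\le C\big(\|z(t_0)\|_1+\|(n,n_{1x})\|_{L^2(I;L^2)}\big).
\]
The Fourier transform and this bound solve the linear problem in $X(I)$. By \eqref{A3}, $r$ contributes at most $C\eps$ to the right side.

Let $z,\hat z$ be small in $X=X(I)$, and put $Y=\bar Z+\hat z$. By \eqref{A1} and \eqref{A2}, the norm of $\|Y-Z_+\|_\infty+\|Y_x\|_{\uloc}$ in $L^\infty(I)$ and the norm of $\|Y^\flat_x\|_\infty+\|\jet{Y}\|_{\uloc}$ in $L^2(I)$ are at most $C(\eps+\|\hat z\|_X)$. Since $N(\bar Z,z)-N(\bar Z,\hat z)=N(Y,z-\hat z)$, it follows from \eqref{Nnorm} and \eqref{product} that
\[
\|N(\bar Z,z)-N(\bar Z,\hat z)\|_{L^2(I;L^2)}\le C\big(\eps+\|z\|_X+\|\hat z\|_X\big)\|z-\hat z\|_X .
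\]
As $N(\bar Z,0)=0$ and $N_1=0$, the contraction principle gives the solution and its bound. Any other solution in $X(I)$ which agrees with it at some time has small $X$-norm on a short interval after that time, and so agrees with it there. This proves uniqueness.
\end{proof}

Define the dissipation
\[
\cD=\|z_x\|^2+\|z^\flat_{xx}\|^2+\int W|z|^2dx .
\]

\begin{Prop}[A priori estimate]\label{prop:apriori}
There is $\chi\in(0,1)$ with the following property. If $\eps\le\chi$ and $z\in X([0,T])$ solves \eqref{pert} with $\sup_{[0,T]}\|z\|_1\le\chi$, then there is an absolutely continuous function $L\simeq\|z\|_1^2$ such that, for almost every $t$,
\begin{equation}\label{main}
L'+c\cD\le
\begin{cases}
0&\text{in case }(\T),\\
C\tau^{-3/2}L+Cg&\text{in case }(\R).
\end{cases}
\end{equation}
\end{Prop}

The proposition follows from four lemmas. In them we assume its hypotheses, and the constants do not depend on $\chi$ or $T$. The first lemma shows that all error terms are bounded by
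\[
\cR=\chi\cD+g .
\]
To state it, put $\Gamma=|z_x|+|\bar Z_x||z|$ and $\cK=(|z_x|+|\bar Z_x|)\Gamma+|r|$.

\begin{Lem}\label{lem:errors}
We have $\|\Gamma\|^2\le2\|z_x\|^2+C\cR$ and
\[
\|n\|^2+\|n_{1x}\|^2+\int\big(|z|\cK+(\delta W+\omega)|z|^2\big)dx\le C\cR .
\]
\end{Lem}

\begin{proof}
Since $\sqrt\tau\,W\le\sqrt W$, \eqref{A2} and \eqref{product} give
\[
\|\jet{\bar Z}z\|\le C\chi(\cD^{1/2}+\beta).
\]
By \eqref{Nnorm} and \eqref{A1}, $\|N(\bar Z,z)\|$ obeys the same bound. With \eqref{A3}, this proves the claims on $\Gamma$ and $n$. It also gives
\[
\int|z|\big(|z_x|+|\bar Z_x|\big)\Gamma\,dx\le\big(\|z\|_\infty\|z_x\|+\|\jet{\bar Z}z\|\big)\|\Gamma\|\le C\chi(\cD+\beta^2).
\]
The other terms occur only in case ($\R$), where $\|z\|_\infty^2\le\|z\|\|z_x\|$. There
\[
\int|z||r|\,dx\le C\chi^{1/2}\cD^{1/4}\beta\le C(\chi^2\cD+\beta^{4/3}),
\]
and $\int(\delta W+\omega)|z|^2dx\le\chi\cD+C\sigma$ by \eqref{product}.
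\end{proof}

The next two lemmas use the variables $(p,u,s)$. With $\Lambda=\gamma p/v$, \eqref{heat} gives
\[
p_t+\Lambda u_x=\frac{\gamma-1}{v}H,\qquad u_t+p_x=\mu\Big(\frac{u_x}{v}\Big)_x,\qquad s_t=\frac H\theta .
\]
Up to quadratic forms in $Z_x$ with coefficients smooth in $Z$, the right sides are the $x$-derivatives of the components of
\[
j=\Big(\frac{(\gamma-1)\kappa\theta_x}{v^2},\ \frac{\mu u_x}{v},\ \frac{\kappa\theta_x}{v\theta}\Big).
\]
The same equations hold for $\bar Z$, with additional terms $O(|r|)$. Let a bar denote evaluation at $\bar Z$, and put $q=p-\bar p$, $h=s-\bar s$ and $J=j-\bar j$. Subtracting, we get
\begin{equation}\label{qh}
\begin{cases}
q_t+\Lambda\psi_x+(\Lambda-\bar\Lambda)\bar u_x=J_{1x}+K_1,\\
\psi_t+q_x=J_{2x}+K_2,\\
h_t=J_{3x}+K_3,
\end{cases}
\end{equation}
where
\begin{equation}\label{JK}
|(q,\psi,h)|\simeq|z|,\qquad |(q,\psi,h)_x|+|J|\le C\Gamma,\qquad |K|\le C\cK .
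\end{equation}
For $z\in X([0,T])$, the functions $z_t,\phi_{xt},q_t,h_t,J_x$ belong to $L^2(0,T;L^2)$, which justifies the computations below.

For a function $F$ of $U=(v,s)$, write $[F]=F(U)-F(\bar U)-\nabla F(\bar U)\cdot(U-\bar U)$. In these variables
\[
e=c_v\exp\big(s/c_v-(\gamma-1)\ln v\big),\qquad p=R\exp\big(s/c_v-\gamma\ln v\big),\qquad\nabla e=(-p,\theta).
\]
Both $e$ and $p$ have positive definite Hessians, so $[e]\simeq[p]\simeq\phi^2+\zeta^2$.

\begin{Lem}\label{lem:entropy}
The relative entropy $I_1=\int(\frac12\psi^2+[e])\,dx\simeq\|z\|^2$ satisfies
\[
I_1'+c\|z^\flat_x\|^2\le C\cR .
\]
\end{Lem}

\begin{proof}
For $\partial=\partial_t$ or $\partial_x$, the chain rule gives
\begin{equation}\label{chain}
\partial[e]=-q\,\partial\phi+\zeta\,\partial h-[p]\,\partial\bar v+[\theta]\,\partial\bar s .
\end{equation}
Insert $\phi_t=\psi_x-r_1$ and \eqref{qh}. The terms $\psi q_x+q\psi_x$ integrate to zero, and so
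\[
I_1'+\int(\psi_xJ_2+\zeta_xJ_3)\,dx=\int\big(qr_1+\psi K_2+\zeta K_3-\bar v_t[p]+\bar s_t[\theta]\big)dx .
\]
On the left, the integrand is $\frac\mu v\psi_x^2+\frac{\kappa}{v\theta}\zeta_x^2+O(|z|\cK)$. On the right, the first three terms are $O(|z|\cK)$. Since $[p]\ge0$, \eqref{A2} gives $-\bar v_t[p]\le C(\delta W+\omega)|z|^2$.

In the last term, $\bar s_t=\bar j_{3x}+O(|\bar Z_x|^2+|r|)$ with $|\bar j_3|\le C|\bar Z_x|$. Also $[\theta]=[e]/c_v$, so $|[\theta]_x|\le C|z|\Gamma$ by \eqref{chain}. One integration by parts therefore bounds $\int\bar s_t[\theta]\,dx$ by $C\int|z|\cK\,dx$. Lemma \ref{lem:errors} completes the proof.
\end{proof}

We come to the weighted estimate, which is needed only in case ($\R$). Let
\[
f=\frac1{\sqrt\tau}\arctan\frac{x}{\sqrt\tau},\qquad m=\frac{\tau}{\tau+x^2}.
\]
Differentiation shows that
\begin{equation}\label{weights}
f_x=W,\qquad 2m_t=2x^2W^2=W-(xW)_x,
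\end{equation}
and that
\begin{equation}\label{wbounds}
|f|\le C\tau^{-1/2},\quad|f_t|\le C\tau^{-3/2},\quad 0<m\le1,\quad W+|xW|+|m_x|\le C\sqrt W .
\end{equation}

\begin{Lem}\label{lem:weight}
In case $(\R)$, the functional $I_2=-\int(f\psi q+mh^2)\,dx=O(\|z\|^2)$ satisfies
\[
I_2'+c\int W|z|^2dx\le C\|z_x\|^2+C\tau^{-3/2}\|z\|^2+C\cR .
\]
\end{Lem}

\begin{proof}
Multiply \eqref{qh} by $M=(f\psi,fq,2mh)$, use \eqref{weights} and integrate by parts. This gives
\begin{align*}
I_2'+\frac12\int W\big(q^2+\Lambda\psi^2+h^2\big)dx
={}&\int\big(M_x\cdot J-M\cdot K-xWhh_x\big)dx\\
&+\int\Big(f\psi(\Lambda-\bar\Lambda)\bar u_x-\frac12f\Lambda_x\psi^2-f_t\psi q\Big)dx .
\end{align*}
By \eqref{JK} and \eqref{wbounds}, the first integrand on the right is at most
\[
C\big(\sqrt W|z|\,\Gamma+\Gamma^2+|z|\cK\big).
\]
By Young's inequality, its first term is absorbed on the left at the cost of $C\Gamma^2$. By \eqref{wbounds} and \eqref{A2}, the second integrand is at most
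\[
C\big(\tau^{-3/2}+\delta W+\omega+\tau^{-1/2}|z_x|\big)|z|^2 .
\]
For the cubic term we have
\[
\tau^{-1/2}\int|z_x||z|^2dx\le\tau^{-1/2}\|z\|^{3/2}\|z_x\|^{3/2}\le\|z_x\|^2+\tau^{-2}\|z\|^6 .
\]
Since $\|z\|\le1$, the claim follows from Lemma \ref{lem:errors}.
\end{proof}

\begin{Lem}\label{lem:deriv}
The functionals $I_3=\int(\frac\nu2\phi_x^2-\psi\phi_x)\,dx$ and $I_4=\frac12\|z^\flat_x\|^2$ satisfy
\[
I_3'+c\|\phi_x\|^2\le C\|z^\flat_x\|^2+C\cR,\qquad I_4'+c\|z^\flat_{xx}\|^2\le C\|z_x\|^2+C\cR .
\]
\end{Lem}

\begin{proof}
We have $I_3'=\int\big(\phi_x(\nu\phi_{xt}-\psi_t)+\psi_x\phi_t\big)dx$. By \eqref{lin}, the terms with $\psi_{xx}$ cancel, and
\[
I_3'+\frac{p_+}{v_+}\|\phi_x\|^2=\int\Big(\phi_x\Big(\frac R{v_+}\zeta_x+\nu n_{1x}-n_2\Big)+\psi_x(\psi_x+n_1)\Big)dx .
\]
Testing the last two equations of \eqref{lin} with $-z^\flat_{xx}$ gives
\[
I_4'+c\|z^\flat_{xx}\|^2\le C\big(\|z_x\|+\|n\|\big)\|z^\flat_{xx}\| .
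\]
Apply Young's inequality and Lemma \ref{lem:errors} to both.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:apriori}]
For a small constant $k>0$, let
\[
L=I_1+kI_3+k^2(I_2+I_4),
\]
with $I_2$ omitted in case ($\T$). Since $I_3\ge\frac\nu4\|\phi_x\|^2-C\|\psi\|^2$ and $|I_2|\le C\|z\|^2$, we have $L\simeq\|z\|_1^2$ for fixed small $k$. Adding the last three lemmas gives
\begin{multline*}
L'+(c-Ck)\|z^\flat_x\|^2+k(c-Ck)\|\phi_x\|^2+ck^2\Big(\|z^\flat_{xx}\|^2+\int W|z|^2dx\Big)\\
\le C\chi\cD+Cg+C\tau^{-3/2}\|z\|^2,
\end{multline*}
where the last two terms are absent in case ($\T$). Fix $k$ so that $c-Ck>0$, and then take $\chi$ so small that $C\chi\cD$ is absorbed on the left.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:per}]
We are in case ($\T$), with $z=\Pi_\pm$ and
\begin{equation}\label{Pi0}
\Pi_\pm(\cdot,0)=\Big(\varphi_1,\ \varphi_2,\ c_v^{-1}\big(\varphi_3-u_\pm\varphi_2-\tfrac12\varphi_2^2\big)\Big).
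\end{equation}
Thus $\|z(0)\|_1\le C\eps$. The means of $v,u,E$ are conserved and $\varphi$ has mean zero, so $\phi$, $\psi$ and $c_v\zeta+\frac12\psi^2$ have mean zero. As long as $\|z\|_1\le\chi$, Poincar\'e's inequality therefore gives $L\le C\cD$. Hence \eqref{main} improves to $L'+2\alpha L+c\cD\le0$ for some $\alpha>0$ and a smaller $c$, and
\[
e^{2\alpha T}L(T)+c\int_0^Te^{2\alpha t}\cD\,dt\le C\eps^2 .
\]
In particular $\|z(T)\|_1\le C\eps$, with $C$ independent of $T$. For small $\eps$, Proposition \ref{prop:local} continues the solution to $[0,T+1]$ with $\|z\|_1\le\chi$. By induction, starting from $T=0$, the solution is global and the estimate holds for all $T$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm}]
We are in case ($\R$). By \eqref{data} and \eqref{Pi0},
\[
z(\cdot,0)=\Big(0,\ 0,\ c_v^{-1}\varphi_2\big((1-\eta)u_-+\eta u_+-\widetilde u\big)\big|_{t=0}\Big).
\]
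The factor multiplying $\varphi_2$ and its derivative are $O(e^{-|x|})$, so $\|z(0)\|_1\le C\eps$. If $\|z\|_1\le\chi$ on $[0,T]$, then \eqref{main}, \eqref{gint} and Gronwall's inequality give
\[
\sup_{[0,T]}\|z\|_1^2+\int_0^T\cD\,dt\le C\eps^{1/3},
\]
because $\tau^{-3/2}$ is integrable. For small $\eps$, the same induction as above yields a unique global solution, and it satisfies \eqref{bound}.

By \eqref{lin} and Lemma \ref{lem:errors},
\[
\Big|\frac{d}{dt}\|z_x\|^2\Big|=2\Big|\int\big(\phi_x\phi_{xt}-z^\flat_{xx}\cdot z^\flat_t\big)dx\Big|\le C(\cD+g).
\]
Thus $\|z_x\|^2$ and its derivative are integrable on $(0,\infty)$. Hence $\|z_x\|\to0$, and $\|z\|_\infty^2\le\|z\|\|z_x\|\to0$. Since $Z-\widetilde Z=z+\pi$ and $\|\pi\|_\infty\le C\eps e^{-\alpha t}$, this proves \eqref{limit}.

Lemma \ref{lem:waves}(ii) allows us to replace $Z^{r_i}$ by $Z^{R_i}$ in \eqref{limit}. By Lemma \ref{lem:waves}(i), the resulting wave differs from $Z^R$ by $O(\delta e^{-cx^2/\tau})$, which gives the last assertion.
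\end{proof}

\begin{thebibliography}{99}

\bibitem{Da} C. M. Dafermos, The second law of thermodynamics and stability, Arch. Ration. Mech. Anal. 70 (1979), 167--179.

\bibitem{Di} R. J. DiPerna, Uniqueness of solutions to hyperbolic conservation laws, Indiana Univ. Math. J. 28 (1979), 137--188.

\bibitem{DP} C. J. van Duyn and L. A. Peletier, A class of similarity solutions of the nonlinear diffusion equation, Nonlinear Anal. 1 (1976/77), 223--233.

\bibitem{HL} L. Hsiao and T.-P. Liu, Nonlinear diffusive phenomena of nonlinear hyperbolic systems, Chinese Ann. Math. Ser. B 14 (1993), 465--480.

\bibitem{HLM} F. Huang, J. Li and A. Matsumura, Asymptotic stability of combination of viscous contact wave with rarefaction waves for one-dimensional compressible Navier-Stokes system, Arch. Ration. Mech. Anal. 197 (2010), 89--116.

\bibitem{HLWX} F. Huang, R. Li, X. Wu and L. Xu, Nonlinear stability of planar contact waves for the 3-D compressible Navier-Stokes equations in the whole space, arXiv:2611.09485.

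\bibitem{HMX} F. Huang, A. Matsumura and Z. Xin, Stability of contact discontinuities for the 1-D compressible Navier-Stokes equations, Arch. Ration. Mech. Anal. 179 (2006), 55--77.

\bibitem{HW} F. Huang and T. Wang, Stability of superposition of viscous contact wave and rarefaction waves for compressible Navier-Stokes system, Indiana Univ. Math. J. 65 (2016), 1833--1875.

\bibitem{HXYang} F. Huang, Z. Xin and T. Yang, Contact discontinuity with general perturbations for gas motions, Adv. Math. 219 (2008), 1246--1297.

\bibitem{HXY} F. Huang, L. Xu and Q. Yuan, Asymptotic stability of planar rarefaction waves under periodic perturbations for 3-d Navier-Stokes equations, Adv. Math. 404 (2022), 108452.

\bibitem{HY} F. Huang and Q. Yuan, Stability of large-amplitude viscous shock under periodic perturbation for 1-d isentropic Navier-Stokes equations, Comm. Math. Phys. 387 (2021), 1655--1679.

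\bibitem{Ka} Ya. I. Kanel', On a model system of equations of one-dimensional gas motion, Differ. Uravn. 4 (1968), 721--734.

\bibitem{KVW} M.-J. Kang, A. F. Vasseur and Y. Wang, Time-asymptotic stability of generic Riemann solutions for compressible Navier-Stokes-Fourier equations, arXiv:2306.05604.

\bibitem{KMN} S. Kawashima, A. Matsumura and K. Nishihara, Asymptotic behavior of solutions for the equations of a viscous heat-conductive gas, Proc. Japan Acad. Ser. A 62 (1986), 249--252.

\bibitem{LWX} L. Liu, D. Wang and L. Xu, Asymptotic stability of the combination of a viscous contact wave with two rarefaction waves for 1-D Navier-Stokes equations under periodic perturbations, arXiv:2205.13161.

\bibitem{MN} A. Matsumura and K. Nishihara, Asymptotics toward the rarefaction waves of the solutions of a one-dimensional model system for compressible viscous gas, Japan J. Appl. Math. 3 (1986), 1--13.

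\bibitem{WZ} H. Wang and R. Zhang, Global stability of superposition of viscous contact wave and rarefaction waves for compressible Navier-Stokes system with temperature-dependent transport coefficients and large data, arXiv:2609.24700.

\bibitem{XYY} Z. Xin, Q. Yuan and Y. Yuan, Asymptotic stability of shock profiles and rarefaction waves under periodic perturbations for 1-D convex scalar viscous conservation laws, Indiana Univ. Math. J. 70 (2021), 2295--2349.

\bibitem{YY} Q. Yuan and Y. Yuan, Periodic perturbations of a composite wave of two viscous shocks for 1-D full compressible Navier-Stokes equations, arXiv:2012.13934.

\bibitem{Hyp} Uniform stability of viscous contact waves and relaxation limit for the hyperbolized Navier-Stokes-Fourier system, preprint, arXiv:2612.50007.

\end{thebibliography}

\end{document}
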